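\documentclass[oneside,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sig}{sign}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\kt}{$K3^{[2]}$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
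\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\title[Fixed surfaces of non-symplectic involutions]{Fixed surfaces of non-symplectic involutions on fourfolds of $K3^{[2]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fixed surface of every non-symplectic involution of a fourfold of \kt-type, up to birational equivalence and deformation of its components. The answer depends only on the action on the second cohomology and covers all 152 lattice types. It gives the Kodaira dimension and the invariants of the minimal model of each component, and the Hodge numbers of all Calabi--Yau fourfolds obtained by resolving the quotient.
\end{abstract}

\maketitle

\section{Introduction}

A basic result on automorphisms of K3 surfaces is Nikulin's description of the fixed locus of a non-symplectic involution \cite{nikulin2}. The action on the second cohomology is encoded by one of 75 triples $(s,a,\delta)$. With two exceptions, the fixed locus consists of a curve of genus $g$ and $k$ further rational curves, where
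\begin{equation}\label{eq:gk}
g=\frac{22-s-a}{2},\qquad k=\frac{s-a}{2}.
\end{equation}

It is natural to ask for the corresponding statement for manifolds of \kt-type, the K\"ahler deformations of the Hilbert square of a K3 surface. For symplectic involutions the fixed locus was found by Camere \cite{camere} and Mongardi \cite{mongardi}. For a non-symplectic involution, Beauville \cite{beauville} showed that the fixed locus $F$ is a Lagrangian surface, and he computed $K_F^2$ and $\chi(\calO_F)$. These numbers are sums over the components of $F$ and do not determine the components themselves.

Boissi\`ere, Camere and Sarti \cite{bcs} classified the invariant lattices, and Joumaah \cite{joumaah} described the deformation types belonging to a given lattice. Geometric models were given by Ohashi--Wandel \cite{ohashiwandel}, Mongardi--Wandel \cite{mongardiwandel} and Camere--Kapustka--Kapustka--Mongardi \cite{ckkm}. The surface $F$ has been described for natural involutions and for several particular families, see \cite{beauville,camere,ferretti,ohashiwandel}. Flapan, Macr\`i, O'Grady and Sacc\`a \cite{fmos} studied invariant lattices of rank one in all dimensions. Camere, Garbagnati and Mongardi \cite{cgm} expressed the Hodge numbers of the Calabi--Yau resolution of the quotient in terms of those of $F$. There is also related work in real geometry, since a hyperk\"ahler rotation turns a real structure into a non-symplectic involution. The topology of the real locus was studied by Krasnov \cite{krasnov1,krasnov2} for varieties of lines on cubic fourfolds, and by Kharlamov and R\u{a}sdeaconu \cite{kr} for Hilbert squares.

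\smallskip

In this paper we determine the components of $F$ for all non-symplectic involutions, up to birational equivalence and deformation (Theorem \ref{thm:main}). The action on cohomology is described by a number $\varepsilon\in\{0,1\}$ and a triple $(s,a,\delta)$. Define $g$ and $k$ by \eqref{eq:gk}. Apart from three triples, for which we give the answer separately, $F$ consists of $k$ ruled surfaces of genus $g$, of $\binom{k}{2}+\varepsilon(k+1)$ rational surfaces, and of one further component $F_0$. There are two possibilities:
\begin{enumerate}[label=(\alph*)]
\item If $\varepsilon=1$, then $F_0$ is equivalent to the symmetric square of a curve of genus $g$.
\item If $\varepsilon=0$, then the minimal model of $F_0$ satisfies
\[q=0,\qquad p_g=\binom{g}{2},\qquad K^2=4g(g-1).\]
It is an Enriques surface for $g=0$, properly elliptic for $g=1$, and of general type for $g\geq2$.
\end{enumerate}
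In particular, no component is birational to a K3 surface, and the components of general type realize exactly 18 sets of numerical invariants (Corollary \ref{cor:kodaira}). We also obtain closed formulas for the Hodge numbers of the Calabi--Yau fourfolds of \cite{cgm} (Corollary \ref{cor:hodge}). Birational equivalence cannot be omitted from the classification, since a flop can move an exceptional curve from one component to another (Remark \ref{rem:flop}).

In Section \ref{sec:lattices} we list the lattice types, and in Section \ref{sec:birational} we show that it suffices to treat one involution of each type. Natural involutions account for 75 types. In Section \ref{sec:smoothing} we obtain 75 more by smoothing the symmetric square of a K3 surface equivariantly, which yields a semistable degeneration of $F$. Degenerations to singular symplectic varieties were used to study fixed loci in \cite{ferretti} and \cite{fmos}. The two remaining types are the subject of Section \ref{sec:exceptional}, and the results are collected in Section \ref{sec:classification}.


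\section{Lattices}\label{sec:lattices}

All lattices are even and non-degenerate, and root lattices are negative definite. The discriminant group $A_M=M^*/M$ of a lattice $M$ carries a $\Q/2\Z$-valued quadratic form, whose signature in $\Z/8\Z$ is that of $M$. A finite quadratic form $q$ is \emph{2-elementary}, if its group is $(\Z/2\Z)^a$ for some $a$. We put $\delta=0$ if $q$ takes only integral values, and $\delta=1$ otherwise. A lattice is 2-elementary, if its discriminant form is.

\begin{thm}[Nikulin]\label{thm:elementary}
Let $q$ be a non-degenerate 2-elementary form.
\begin{enumerate}
\item The form $q$ is determined by $a$, $\delta$ and $\sig(q)$. If $\delta=0$, then $\sig(q)\in\{0,4\}$. If $a=0$, then $\sig(q)=0$, and if $a=1$, then $\sig(q)=\pm1$.
\item Let $t_+,t_-\geq0$ satisfy $t_+-t_-\equiv\sig(q)$. A lattice of signature $(t_+,t_-)$ with discriminant form $q$ exists if and only if $a\leq t_++t_-$ and
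\[(a,\delta,\sig(q))\neq(t_++t_-,0,4).\]
\item An indefinite 2-elementary lattice $M$ is determined by its signature and its discriminant form, and $O(M)\to O(A_M)$ is surjective.
\end{enumerate}
\end{thm}
\begin{proof}
\cite[\S 3.6, in particular Thm. 3.6.2 and Thm. 3.6.3]{nikulin1}
\end{proof}

The only positive definite 2-elementary lattices of rank one or two are $\langle2\rangle$ and $\langle2\rangle\oplus\langle2\rangle$, and the assertions of (iii) hold for them as well.

We call $(s,a,\delta)$ a \emph{K3 triple}, if there are 2-elementary lattices of both signatures $(1,s-1)$ and $(2,20-s)$ with invariants $(a,\delta)$. There are 75 such triples \cite[\S4]{nikulin2}.

Let $L:=3U\oplus2E_8\oplus\langle-2\rangle$. Consider an involution $\iota\in O(L)$ whose invariant lattice $M$ has signature $(1,r-1)$, and let $N:=M^\perp$. The group $H:=L/(M\oplus N)$ is killed by $2$. It embeds into both $A_M$ and $A_N$, and the two induced forms on $H$ are opposite. Since $|A_M|\,|A_N|=2|H|^2$, exactly one of the two embeddings is bijective. The form $q$ induced on $H$ by $A_M$ is therefore non-degenerate, and one of the following holds:
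\begin{equation}\label{eq:kinds}
\begin{aligned}
\varepsilon=1:&\qquad A_M\cong q\oplus A_L,& A_N&\cong -q,\\
\varepsilon=0:&\qquad A_M\cong q,& A_N&\cong -q\oplus A_L.
\end{aligned}
\end{equation}

\begin{dfn}
The \emph{type} of $\iota$ is $(\varepsilon;s,a,\delta)$, where $s:=r-\varepsilon$ and $(a,\delta)$ are the invariants of $q$.
\end{dfn}

The next statement is a form of the classification in \cite[\S8]{bcs}.

\begin{prop}\label{prop:types}
The involution $\iota$ is determined up to conjugacy by its type. Either $(s,a,\delta)$ is a K3 triple, or the type is $(1;6,6,0)$ or $(0;14,8,0)$.
\end{prop}
\begin{proof}
Since $A_L$ has signature $-1$, we obtain from \eqref{eq:kinds} in both cases that
\[\sig(q)\equiv2-s,\qquad a\leq s,\qquad a\leq22-s.\]
Suppose that $\iota'$ has the same type as $\iota$. By Theorem \ref{thm:elementary} (i) there is an isometry $q\cong q'$. Extend it by the identity of $A_L$ to isometries $A_M\cong A_{M'}$ and $A_N\cong A_{N'}$. By (iii), these lift to isometries $M\cong M'$ and $N\cong N'$. Their sum maps $H$ to $H'$, so it extends to an element of $O(L)$ conjugating $\iota$ to $\iota'$.

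We have $0\leq s\leq21$, and (i) excludes $s=0$ and $s=21$. If $(s,a,\delta)$ is not a K3 triple, then (ii) gives $\delta=0$, $s\equiv6\pmod 8$ and $a\in\{s,22-s\}$. Hence the triple is $(6,6,0)$ or $(14,8,0)$. Again by (ii), the lattice $M$ does not exist for the type $(0;6,6,0)$, and $N$ does not exist for the type $(1;14,8,0)$.
\end{proof}


\section{Non-symplectic involutions}

Let $X$ be a fourfold of \kt-type with symplectic form $\omega$. The Beauville--Bogomolov form makes $H^2(X,\Z)$ a lattice isometric to $L$. By a \emph{pair} $(X,i)$ we mean such a fourfold together with a holomorphic involution satisfying $i^*\omega=-\omega$. In this situation $X$ is projective, and the invariant lattice is hyperbolic and contained in $\ns(X)$. The \emph{type} of the pair is the type of $i^*$. We write $X^i$ for the fixed locus.

\begin{thm}[Beauville]\label{thm:beauville}
Let $(X,i)$ be a pair whose invariant lattice has rank $r$. Then $F=X^i$ is a smooth Lagrangian surface, and
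\[K_F^2=(2r-21)^2-1,\qquad \chi(\calO_F)=\frac{(2r-21)^2+7}{8}.\]
\end{thm}
\begin{proof}
\cite[Lemma 1 and Thm. 2]{beauville}
\end{proof}

\begin{thm}[Nikulin]\label{thm:k3}
The invariant lattice of a non-symplectic involution $j$ of a K3 surface $S$ is 2-elementary. Its rank $s$ and its invariants $(a,\delta)$ form a K3 triple, and every K3 triple occurs. The fixed locus $S^j$ is
\begin{enumerate}
\item empty for $(10,10,0)$,
\item a disjoint union of two elliptic curves for $(10,8,0)$,
\item otherwise a disjoint union of a smooth curve of genus $g$ and $k$ smooth rational curves, with $g$ and $k$ as in \eqref{eq:gk}.
\end{enumerate}
The quotient $S/j$ is an Enriques surface in case \textup{(i)} and a smooth rational surface otherwise.
\end{thm}
\begin{proof}
\cite[\S4, in particular Thm. 4.2.2]{nikulin2}
\end{proof}

\begin{exm}\label{exm:natural}
Let $(S,j)$ have triple $(s,a,\delta)$ and fixed curves $C_\mu$. We have
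\[H^2(S^{[2]},\Z)=H^2(S,\Z)\oplus\Z e,\qquad (e,e)=-2,\]
where $2e$ is the class of the exceptional divisor. The natural involution $j^{[2]}$ acts by $j^*\oplus1$, so it has type $(1;s,a,\delta)$. Its fixed locus is
\[S/j\ \sqcup\ \bigsqcup_\mu C_\mu^{(2)}\ \sqcup\ \bigsqcup_{\mu<\nu}C_\mu\times C_\nu,\]
where the first component is the closure of the set of free orbits \cite[\S3]{beauville}.
\end{exm}


\section{Birational models}\label{sec:birational}

\begin{dfn}
Two connected smooth projective surfaces are \emph{similar}, if they are joined by a finite chain of birational maps and smooth deformations. Two possibly disconnected surfaces are similar, if there is a bijection between their components under which corresponding components are similar.
\end{dfn}

Similar connected surfaces have the same irregularity and the same plurigenera \cite{iitaka}. Hence similarity preserves rationality, and also the property of being \emph{ruled of genus $g$}, by which we mean birational to $C\times\Pb^1$ for a curve $C$ of genus $g$. For a surface that is not ruled, it preserves the Enriques--Kodaira class and the number $K^2$ of the minimal model.

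For $N\subset L$ as in Section \ref{sec:lattices}, the period domain
\[\Omega_N:=\{\eta\in\Pb(N\otimes\C):(\eta,\eta)=0,\ (\eta,\bar\eta)>0\}\]
has two connected components, which are complex conjugate.

\begin{thm}[Joumaah]\label{thm:periods}
Let $(X,i)$ be a pair with a marking $\alpha:H^2(X,\Z)\to L$ that identifies $i^*$ with $\iota$. Let $\eta\in\Omega_N$ lie in the same component as the period of $(X,\alpha)$, and assume that $N\cap\eta^\perp=0$. Then $(X,i)$ is deformation equivalent to a pair $(X',i')$ with a marking $\alpha'$ identifying $i'^*$ with $\iota$, such that $(X',\alpha')$ has period $\eta$ and lies in the same component of the moduli space of marked manifolds as $(X,\alpha)$.
\end{thm}
\begin{proof}
\cite[Lemma 9.5, Prop. 9.9 and Thm. 9.10]{joumaah}
\end{proof}

\begin{prop}\label{prop:similar}
If $(X_1,i_1)$ and $(X_2,i_2)$ have the same type, then $X_1^{i_1}$ is similar to $X_2^{i_2}$ or to its complex conjugate.
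\end{prop}
\begin{proof}
By Proposition \ref{prop:types} there are markings $\alpha_1,\alpha_2$ identifying both involutions with the same $\iota$. After replacing $(X_2,i_2)$ by its complex conjugate if necessary, the two periods lie in the same component of $\Omega_N$. The monodromy group of a fourfold of \kt-type is $O^+(L)$ \cite[Lemma 9.2]{markmansurvey}. Thus, after replacing $\alpha_2$ by $-\alpha_2$ if necessary, the two marked manifolds lie in the same component of the moduli space.

In a family of pairs the fixed locus is smooth and proper over the base. By Theorem \ref{thm:periods} we may therefore assume that both periods are equal to the same very general point of $\Omega_N$. Then each $i_\nu$ acts by $1$ on $\ns(X_\nu)$ and by $-1$ on its orthogonal complement. The Global Torelli theorem \cite{verbitsky}, \cite[Thm. 1.3]{markmansurvey} gives a birational map $f:X_1\dashrightarrow X_2$.

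By \cite[Thm. 1.1 and Thm. 1.2]{ww}, the map $f$ is a composition of Mukai flops between projective symplectic fourfolds, each along a disjoint union of planes. The involution induced by $i_1$ on any of these fourfolds fixes an ample class and is therefore biregular. On $X_2$ it acts on $H^2$ in the same way as $i_2$. It is thus equal to $i_2$, since automorphisms act faithfully on $H^2$ (see \cite[Prop. 10]{beauvillerem} and \cite[Thm. 2.1]{ht}).

It remains to consider one equivariant flop. A fixed component which is not one of the flopped planes is mapped birationally onto a fixed component. If a flopped plane $P$ is fixed pointwise, then the involution acts by $-1$ on its normal bundle. It then acts trivially on the exceptional divisor of the blow-up of $P$, and hence on the dual plane. The same applies to the inverse flop, so we obtain a bijection of components preserving their birational types.
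\end{proof}

\begin{rem}\label{rem:flop}
A flop can change the topology of the fixed surface. Let $(S,j)$ be the resolved double plane branched over a very general sextic with one node. Let $h$ be the pull-back of a line and $R$ the exceptional curve. The fixed locus of $j^{[2]}$ is $\mathbb{F}_1\sqcup C^{(2)}$, where $C$ has genus $9$. By the description of the walls in \cite{mongardicone}, those through $h$ are orthogonal to $e$, $R$ and $2R\pm e$. Hence $(2R-e)^\perp$ bounds the ample cone, and the plane $R^{(2)}$ has a projective flop. This plane meets $\mathbb{F}_1$ in its exceptional curve and $C^{(2)}$ in a point. After the flop, the fixed locus consists of $\Pb^2$ and the blow-up of $C^{(2)}$ in that point.
\end{rem}


\section{Smoothing the symmetric square}\label{sec:smoothing}

In this section $(S,j)$ is a K3 surface with a non-symplectic involution, with triple $(s,a,\delta)$ and fixed curves $C_\mu$ of genus $g_\mu$. Let $X_0:=S^{(2)}$ be the symmetric square and $j^{(2)}$ the induced involution. Along the diagonal, which we identify with $S$, the variety $X_0$ has transversal $A_1$-singularities.

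\begin{thm}[Namikawa]\label{thm:namikawa}
The Kuranishi spaces $\Def(S^{[2]})$ and $\Def(X_0)$ are smooth of the same dimension. The Hilbert--Chow morphism extends to a morphism of the Kuranishi families, which covers a finite surjective map $\Def(S^{[2]})\to\Def(X_0)$.
\end{thm}
\begin{proof}
\cite[Thm. 2.2]{namikawa}
\end{proof}

\begin{prop}\label{prop:family}
There is a flat projective family $\pi:\calX\to\Delta$ over a disc, with a fibrewise involution $I$, such that
\begin{enumerate}
\item $\calX$ is smooth and the central fibre is $(X_0,j^{(2)})$,
\item for $t\neq0$, the fibre $(X_t,I_t)$ is a pair of type $(0;s,a,\delta)$.
\end{enumerate}
\end{prop}
\begin{proof}
The map $S\times S\to X_0$ is \'etale in codimension one. Taking invariants gives $H^0(X_0,\calT_{X_0})=0$ and $H^1(X_0,\calT_{X_0})=H^1(S,\calT_S)$. In particular the Kuranishi family of $X_0$ is universal, and $j^{(2)}$ acts on it. Put $\calT^1:=\mathcal{E}xt^1(\Omega_{X_0},\calO_{X_0})$ and consider the equivariant exact sequence
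\[0\to H^1(X_0,\calT_{X_0})\to\Ext^1(\Omega_{X_0},\calO_{X_0})\to H^0(X_0,\calT^1).\]
The first two spaces have dimension $20$ and $21$, the latter by Theorem \ref{thm:namikawa}.

If $\mathcal{J}$ is the ideal of the diagonal, then $\mathcal{J}/\mathcal{J}^2=\Sym^2\Omega_S$ and $\mathcal{J}^2/\mathcal{J}^3=\Sym^4\Omega_S$. The sheaf $\calT^1$ is dual to the line bundle of quadratic equations
\[\ker\big(\Sym^2\Sym^2\Omega_S\to\Sym^4\Omega_S\big)=\omega_S^{\otimes2}.\]
Hence $H^0(\calT^1)$ is spanned by a nowhere vanishing invariant section. By the dimension count, this section lifts to an invariant first order deformation. The fixed locus of $j^{(2)}$ in $\Def(X_0)$ is smooth, so it contains a disc $\Delta$ with this tangent direction. Let $(\calX,I)$ be the family over $\Delta$. Since the section of $\calT^1$ vanishes nowhere, $\calX$ is smooth along $X_0$. After shrinking $\Delta$, the total space and all fibres $X_t$ with $t\neq0$ are smooth.

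The odd cohomology of $\calO_{X_0}$ vanishes, so $R^2\pi_*\calO_\calX$ is a line bundle compatible with base change. The involution $I$ acts on it by $-1$. By the exponential sequence, the class $h\in H^2(X_0,\Z)=H^2(\calX,\Z)$ of an invariant ample line bundle on $X_0$ is the class of a line bundle on $\calX$. After shrinking $\Delta$ again, this bundle is relatively ample.

After a finite base change, $\Delta$ lifts to $\Def(S^{[2]})$. For $t\neq0$ we obtain a birational morphism from a fourfold of \kt-type onto the smooth variety $X_t$. It is an isomorphism, since its source has trivial canonical bundle. Thus $(X_t,I_t)$ is a pair. Moreover, we get an isometry
\[H^2(X_t,\Z)\cong H^2(S,\Z)\oplus\Z e,\]
under which $H^2(S,\Q)$ is the image of $H^2(\calX,\Q)$. Therefore $I_t^*=j^*\oplus(\pm1)$. If $e$ were invariant, it would be an algebraic class of square $-2$ orthogonal to the ample class $h$. This is impossible, because such a class has a non-zero effective multiple \cite[Thm. 9.17]{markmansurvey}. Hence $I_t^*=j^*\oplus(-1)$, which has type $(0;s,a,\delta)$.
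\end{proof}

Let $Y:=S/j$. We regard $C_\mu$ both as a component of the branch curve $B\subset Y$ and as the diagonal of $C_\mu^{(2)}$.

\begin{lem}\label{lem:semistable}
The fixed locus $\calX^I$ is a smooth threefold, flat over $\Delta$. Its central fibre is a reduced simple normal crossing divisor. The connected components of this divisor are the surfaces $C_\mu\times C_\nu$ for $\mu<\nu$, and the surface $Z_0$ obtained by gluing each $C_\mu^{(2)}$ to $Y$ along $C_\mu$.
\end{lem}
\begin{proof}
A point of $X_0$ is fixed if and only if it has the form $p+j(p)$ or is supported on $S^j$. This gives the description as a set. Away from the diagonal, $\pi$ is smooth, and hence so is $\calX^I\to\Delta$.

Let $p\in S^j$, and choose coordinates at $p$ with $j(x,y)=(x,-y)$. Near the point $2p$, the functions
\begin{gather*}
u=x_1+x_2,\qquad w=y_1+y_2,\\
z_1=(x_1-x_2)^2,\qquad z_2=(x_1-x_2)(y_1-y_2),\qquad z_3=(y_1-y_2)^2
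\end{gather*}
identify $X_0$ with the hypersurface $z_1z_3=z_2^2$ in $\C^5$. The involution changes the signs of $w$ and $z_2$ and fixes the other three functions. Lift them to eigenfunctions of $I$. Since $\calX$ is smooth of dimension five, the lifts are local coordinates, and $\pi$ is a unit times $z_1z_3-z_2^2$. Therefore $\calX^I=\{w=z_2=0\}$, and on it $\pi$ is a unit times $z_1z_3$. The branch $z_1=0$ is $Y$, and the branch $z_3=0$ is $C_\mu^{(2)}$.
\end{proof}

Let $\calF\subset\calX^I$ be the component containing $Z_0$, and let $Z_t$ be its fibre over $t$. Since $Z_0$ is reduced and connected, $Z_t$ is connected. By Lemma \ref{lem:semistable}, the fixed locus of $I_t$ consists of $Z_t$ and of deformations of the products $C_\mu\times C_\nu$.

\begin{prop}\label{prop:main}
For very general $t$, the canonical bundle of $Z_t$ is nef, and
\[q(Z_t)=0,\qquad p_g(Z_t)=\sum_\mu\binom{g_\mu}{2},\qquad K_{Z_t}^2=\sum_\mu4g_\mu(g_\mu-1).\]
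The surface $Z_t$ is an Enriques surface if no $g_\mu$ is positive, properly elliptic if $\max g_\mu=1$, and of general type if $\max g_\mu\geq2$.
\end{prop}
\begin{proof}
The numbers $h^n(\calO_{Z_t})$ are constant in a projective semistable family, including at $t=0$ \cite{steenbrink}. We compute them from the sequence
\[0\to\calO_{Z_0}\to\calO_Y\oplus\bigoplus_\mu\calO_{C_\mu^{(2)}}\to\bigoplus_\mu\calO_{C_\mu}\to0.\]
We have $q(Y)=p_g(Y)=0$ and $H^n(\calO_{C_\mu^{(2)}})=\bigwedge^nH^1(\calO_{C_\mu})$. For $n=1$, the restriction to the diagonal is multiplication by $2$ and hence bijective. This gives the values of $q$ and $p_g$.

Now consider the line bundle
\[\calL:=\omega_\calF^{\otimes2}\Big(-\sum_{g_\mu=0}C_\mu^{(2)}\Big).\]
For $t\neq0$ it restricts to $2K_{Z_t}$. We compute its restrictions to the components of $Z_0$ by adjunction.

If $g_\mu=0$, then $C_\mu^{(2)}=\Pb^2$ and the diagonal is a conic. Thus $\omega_\calF$ restricts to $\calO(-1)$, and the normal bundle of the plane is $\calO(-2)$. So $\calL$ is trivial on this component.

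On $Y$ we have $2K_Y+B\sim0$, and therefore
\[\calL|_Y=2(K_Y+B)-\sum_{g_\mu=0}C_\mu=\sum_{g_\mu>0}C_\mu.\]
The curves $C_\mu\subset Y$ are disjoint and satisfy $C_\mu^2=4(g_\mu-1)$. Hence $\calL|_Y$ is nef.

If $g_\mu>0$, then $\calL$ restricts to $2(K+C_\mu)$ on $C_\mu^{(2)}$. The pull-back of $K+C_\mu$ to $C_\mu\times C_\mu$ is $K_{C_\mu\times C_\mu}+D$, where $D$ is the diagonal. This divisor is nef, because $K_{C_\mu\times C_\mu}$ is nef and the degree on $D$ is $2g_\mu-2\geq0$. Its square is $8(g_\mu-1)^2+6(g_\mu-1)$.

It follows that $\calL$ is nef on $Z_0$, and hence on a very general fibre. Moreover,
\[4K_{Z_t}^2=\sum_{g_\mu>0}\big(4(g_\mu-1)+16(g_\mu-1)^2+12(g_\mu-1)\big)=\sum_\mu16g_\mu(g_\mu-1).\]
Intersecting $\calL$ with a relatively ample class shows that $K_{Z_t}$ is numerically trivial if and only if no $g_\mu$ is positive. The last assertion now follows from the classification of minimal surfaces.
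\end{proof}


\section{The exceptional types}\label{sec:exceptional}

\subsection{The type $(0;14,8,0)$}

We use an involution induced on a moduli space of sheaves, as in \cite{ohashiwandel} and \cite{mongardiwandel}.

Let $Q\subset\Pb^2$ be an irreducible quartic with an ordinary triple point and let $A$ be a conic, both very general. Let $\overline{S}$ be the double plane branched over the sextic $A+Q=\{f=0\}$. It has eight singularities of type $A_1$ and one of type $D_4$. Let $\rho:S\to\overline{S}$ be the minimal resolution, $j$ the covering involution of $S$, and $h$ the pull-back of a line.

The surface $S/j$ is the blow-up of $\Pb^2$ in twelve points. The fixed curves are the strict transforms of $A$ and $Q$ and the central curve of the $D_4$-configuration. So $(S,j)$ has $s=13$ and $a=9$. The class $h$ and the exceptional curves span a sublattice of determinant $2^{11}$, and hence of index two, in the invariant lattice. The strict transform of $A$ has class $h-\frac12\sum e_\nu$, where $e_1,\ldots,e_8$ are the curves over the nodes. Therefore
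\[H^2(S,\Z)^j=\Z h\oplus N_8\oplus D_4,\qquad N_8:=\langle e_1,\ldots,e_8,\tfrac12\textstyle\sum e_\nu\rangle.\]
The lattices $N_8$ and $D_4$ have invariants $(a,\delta)=(6,0)$ and $(2,0)$. Our sextics depend on $10+5-8=7$ moduli, which is the dimension of the period domain. By the Torelli theorem, $\ns(S)=H^2(S,\Z)^j$.

Let $v:=(0,h,2)$. Choose a $v$-generic polarization $H$ so close to the ray spanned by $h$ that
\begin{equation}\label{eq:polarization}
2\,H\cdot Z<H\cdot h
\end{equation}
for each of the finitely many effective $\rho$-exceptional divisors $Z$ contained in a member of $|h|$. Let $X:=M_H(v)$ be the moduli space of $H$-stable one-dimensional sheaves $G$ with $c_1(G)=h$ and $\chi(G)=2$. It is a fourfold of \kt-type, and $H^2(X,\Z)$ is naturally isometric to the complement of $v$ in the Mukai lattice (see \cite{yoshioka} and \cite[\S6]{bayermacri}).

Pull-back by $j$ defines a non-symplectic involution $i$ of $X$. Since $v=e^h\cdot(0,h,0)$, its invariant lattice is isometric to $U\oplus N_8\oplus D_4$. Its anti-invariant lattice is that of $j$ and has discriminant group $(\Z/2\Z)^9$. Hence $(X,i)$ has type $(0;14,8,0)$.

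Let $\pi:X\to|h|=\check{\Pb}^2$ be the support morphism. It satisfies $\pi\circ i=\pi$.

\begin{lem}\label{lem:dominant}
Exactly four components of $X^i$ dominate $\check\Pb^2$. Three of them are rational, and the fourth is birational to an Enriques surface.
\end{lem}
\begin{proof}
A line $\ell$ transversal to the sextic gives a curve $C_\ell$ of genus two, and the fibre of $\pi$ is $\Pic^3(C_\ell)$. A line bundle $G$ in this fibre is invariant if and only if $G\otimes\omega_{C_\ell}^{-1}$ is a theta characteristic. Theta characteristics correspond to the partitions of the six branch points into two sets of odd cardinality. Write $\ell\cap A=\{a,a'\}$, and let $p,p'$ denote points of $\ell\cap Q$. Each partition has a part of exactly one of the forms
\[\{a\},\qquad\{p\},\qquad\{a,a',p\},\qquad\{a,p,p'\}.\]
The first three families are birational to $\Pb^1$-bundles over $A$ or over $Q$, so they are rational.

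For the last family, let $V\subset H^0(\Pb^1,\calO(4))$ define the normalization of $Q$, and let $p_1,p_2,p_3\in\Pb^1$ lie over the triple point. Then $V$ has no base points and contains all quartics vanishing at $p_1,p_2,p_3$. For suitable trivializations of $\calO(2)$ at these points, $V$ is therefore the space of quartics taking the same value at all three. We use the values at $p_1,p_2,p_3$ as coordinates on $H^0(\calO(2))$. The ordered pairs of divisors of degree two whose sum lies in $\Pb(V)=\check\Pb^2$ then form the del Pezzo surface
\[P=\{x_1y_1=x_2y_2=x_3y_3\}\subset\Pb^2\times\Pb^2\]
of degree six. The map $P\to\check\Pb^2$ is finite and pulls $\calO(1)$ back to $-K_P$. The exchange of the two factors has four fixed points on $P$.

The map $A\times A\to A^{(2)}=\check\Pb^2$ is the double cover branched over the dual conic. Since $A$ is general, the preimage of this conic in $P$ is a smooth member of $|{-2K_P}|$ avoiding the four fixed points. Thus $P\times_{\check\Pb^2}(A\times A)$ is a K3 surface, on which the simultaneous exchange of factors acts freely. The quotient is an Enriques surface, and it is birational to the last family.
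\end{proof}

\begin{lem}\label{lem:ruled}
Every component of $X^i$ that does not dominate $\check\Pb^2$ is ruled.
\end{lem}
\begin{proof}
Let $G\in X$. We first show that $R^1\rho_*G=0$ and that $\rho_*G$ is pure.

Suppose that $R^1\rho_*G\neq0$. By the theorem on formal functions and duality, there is a non-zero map $G\to\omega_Z$ for some effective exceptional divisor $Z$. Since the singularities are rational, $H^0(\omega_Z)=0$. The image is thus a quotient of $G$ with $\chi\leq0$, which contradicts stability.

Suppose that $\rho_*G$ has a non-zero section with finite support. This section generates a subsheaf $\calO_Z\subset G$ with $Z$ exceptional. We have $\chi(\calO_Z)=-Z^2/2\geq1$, so by \eqref{eq:polarization} this subsheaf destabilizes $G$.

The preimage in $\overline{S}$ of any line $\ell$ is an integral curve. Otherwise $j$ would exchange two distinct $(-2)$-curves, whereas it acts trivially on $\ns(S)$. Hence $\rho_*G$ is torsion-free of rank one on an integral curve, and so it is stable. Since $R^1\rho_*$ vanishes, $\rho_*$ commutes with base change. It therefore defines an equivariant morphism $\varphi$ from $X$ to a moduli space of stable sheaves on $\overline{S}$, which is birational onto its image.

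Only finitely many invariant sheaves $\rho_*G$ lie over a given line $\ell$. Indeed, such a sheaf can be linearized. Its direct image on $\ell$ is then a sum of two eigen-line bundles $\calO(d)\oplus\calO(-d)$. The module structure is given by two forms of degrees $3\pm2d$ with product $f|_\ell\neq0$, and up to scaling there are finitely many choices.

Let $F_1$ be a component of $X^i$ with $\dim\pi(F_1)\leq1$. We have shown that $\dim\varphi(F_1)\leq1$. The Stein factorization $\psi:X\to X'$ of $\varphi$ is a symplectic resolution and hence semismall \cite[Lemma 2.11]{kaledin}. So its fibres have dimension at most two, with equality for only finitely many of them. Consequently $F_1$ is covered by irreducible components of positive dimension of fibres of $\psi$. Since $X'$ has canonical singularities, these fibres are rationally chain connected \cite{haconmckernan}, and their components are uniruled. Thus $F_1$ is uniruled, and hence ruled.
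\end{proof}

The next proof is an equivariant version of an argument of Markman \cite{markmandiagonal} and Marian--Zhao \cite{marianzhao}.

\begin{lem}\label{lem:rational}
Every ruled component $F_1$ of $X^i$ is rational.
\end{lem}
\begin{proof}
The Brauer group of $F_1$ vanishes, so there is a universal sheaf $\calE$ on $F_1\times S$. The spaces $\operatorname{Hom}(j^*\calE_x,\calE_x)$ form a line bundle on $F_1$ with trivial square. Hence there is a connected \'etale cover $\sigma:W\to F_1$ of degree at most two, over which $\calE$ admits a $j$-linearization.

For $z\in W$ let $\calK_z$ be the invariant part of the perfect complex
\[R\mathrm{pr}_{W*}R\mathcal{H}om(\mathrm{pr}_S^*\calE_z,\calE).\]
Its derived fibre at $w$ computes the invariant part of $\Ext^\bullet(\calE_z,\calE_w)$. For $w=z$, the invariant part of $\Ext^1$ is the tangent space of $F_1$, and $\Ext^2\cong H^2(\calO_S)$ is anti-invariant. So the dimensions in degrees $0,1,2$ are $(1,2,0)$. At any other point over $\sigma(z)$ they are $(1,2,0)$ or $(0,2,1)$, depending on the linearization. At all remaining points they are $(0,1,0)$, by stability and the constancy of the Euler characteristic.

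Near a point over $\sigma(z)$, the complex $\calK_z$ is therefore of the form $\calO\to\calO^2$ in degrees $0,1$, or of the form $\calO^2\to\calO$ in degrees $1,2$. In both cases the differential consists of two functions with an isolated common zero. The Koszul complex shows that $-[\calK_z]$ is the class of a line bundle minus the class of a non-zero sheaf supported over $\sigma(z)$. It follows that
\begin{equation}\label{eq:chow}
\sigma_*c_2(-[\calK_z])=n_z\,[\sigma(z)]\in\mathrm{CH}_0(F_1)
\end{equation}
for some integer $n_z>0$.

The left hand side depends only on the class of $\calE_z$ in the Grothendieck group of $j$-equivariant coherent sheaves on $S$. This group is finitely generated by the localization sequence, since $S^j$ consists of rational curves and $(S\setminus S^j)/j$ is open in a smooth projective rational surface. By \eqref{eq:chow}, the Albanese map of $F_1$ takes only countably many values. Hence $q(F_1)=0$, and $F_1$ is rational.
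\end{proof}

\begin{prop}\label{prop:fourteen}
The surface $X^i$ consists of six rational surfaces and one surface birational to an Enriques surface.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:dominant}, \ref{lem:ruled} and \ref{lem:rational}, one component is birational to an Enriques surface and all others are rational. Each has $\chi(\calO)=1$, and Theorem \ref{thm:beauville} with $r=14$ gives $\chi(\calO_{X^i})=7$.
\end{proof}

\subsection{The type $(1;6,6,0)$}

The last type is realized by a known example, see \cite[\S3]{beauville} and \cite{camere}. We will identify its type in the proof of Theorem \ref{thm:main}.

\begin{exm}\label{exm:cubic}
Let $c(x_0,\ldots,x_4)$ be a general cubic form. The variety of lines on the cubic fourfold $x_0x_5^2+c=0$ is of \kt-type \cite{beauvilledonagi}, and $x_5\mapsto-x_5$ induces a non-symplectic involution on it. An invariant line either lies in $\{x_5=0\}$ or passes through $(0:\ldots:0:1)$. The fixed locus is thus the disjoint union of the Fano surface of the cubic threefold $\{c=0\}$ and the cubic surface $\{x_0=c=0\}$. The Fano surface is minimal of general type, with $K^2=45$, $p_g=10$ and $q=5$ \cite{clemensgriffiths}.
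\end{exm}


\section{Classification}\label{sec:classification}

Recall that the symmetric square of a curve of genus $g$ is rational for $g=0$, ruled of genus one for $g=1$, and birational to an abelian surface for $g=2$. For $g\geq3$ it is minimal of general type, with
\[K^2=(g-1)(4g-9),\qquad p_g=\binom g2,\qquad q=g.\]

\begin{thm}\label{thm:main}
Each of the 152 types allowed by Proposition \ref{prop:types} is realized by a pair. Let $(X,i)$ be a pair of type $(\varepsilon;s,a,\delta)$, and define $g$ and $k$ by \eqref{eq:gk}.

If $(s,a,\delta)$ is none of $(10,10,0)$, $(10,8,0)$ and $(6,6,0)$, then $X^i$ is the disjoint union of $k$ ruled surfaces of genus $g$, of $\binom k2+\varepsilon(k+1)$ rational surfaces, and of one further component $F_0$.
\begin{enumerate}
\item If $\varepsilon=1$, then $F_0$ is similar to the symmetric square of a curve of genus $g$.
\item If $\varepsilon=0$, then the minimal model of $F_0$ is an Enriques surface for $g=0$, properly elliptic for $g=1$, and of general type for $g\geq2$. It satisfies
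\[q=0,\qquad p_g=\binom g2,\qquad K^2=4g(g-1).\]
\end{enumerate}
For the five remaining types, $X^i$ is similar to the following surfaces.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\upshape
\begin{tabular}{l|p{8.4cm}}
type & components\\ \hline
$(\varepsilon;10,10,0)$ & an Enriques surface, for both values of $\varepsilon$\\
$(1;10,8,0)$ & an abelian surface, two ruled surfaces of genus one, and a rational surface\\
$(0;10,8,0)$ & an abelian surface and a properly elliptic surface with $p_g=q=0$\\
$(1;6,6,0)$ & the Fano surface of a smooth cubic threefold and a rational surface
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
All descriptions in the statement are preserved by similarity and by complex conjugation. By Proposition \ref{prop:similar}, it suffices to give one pair of each type with the stated fixed locus.

Let $(s,a,\delta)$ be a K3 triple. For $\varepsilon=1$ the claim follows from Example \ref{exm:natural} and Theorem \ref{thm:k3}. For $\varepsilon=0$ we take a very general fibre of the family in Proposition \ref{prop:family}. By Lemma \ref{lem:semistable}, its fixed locus consists of $Z_t$ and of deformations of the products $C_\mu\times C_\nu$ for $\mu<\nu$. The claim then follows from Proposition \ref{prop:main} and Theorem \ref{thm:k3}.

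For the type $(0;14,8,0)$ we have $g=0$ and $k=3$, and the claim is Proposition \ref{prop:fourteen}.

In all cases treated so far, a component of general type with $q=5$ is similar to the symmetric square of a curve of genus five, so its minimal model has $K^2=44$. The pair of Example \ref{exm:cubic} therefore belongs to none of these types. By Proposition \ref{prop:types}, it has type $(1;6,6,0)$.
\end{proof}

\begin{cor}\label{cor:kodaira}
Let $(X,i)$ be a pair.
\begin{enumerate}
\item No component of $X^i$ is birational to a K3 surface or to a bielliptic surface.
\item At most one component of $X^i$ is not ruled, unless the type is $(0;10,8,0)$.
\item The invariants $(K^2,p_g,q)$ of the minimal model of a component of general type are among
\begin{align*}
&\big(4g(g-1),\tbinom g2,0\big),&&2\leq g\leq10,\\
&\big((g-1)(4g-9),\tbinom g2,g\big),&&3\leq g\leq10,\\
&(45,10,5),
\end{align*}
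and each of these values occurs for some pair.
\end{enumerate}
\end{cor}
\begin{proof}
This follows from Theorem \ref{thm:main}, since $g\leq10$ for all types and $(11-g,11-g,1)$ is a K3 triple for $0\leq g\leq10$.
\end{proof}

For any pair $(X,i)$, the quotient $\widehat{X}$ of the blow-up of $X$ along $X^i$ by the lifted involution is a Calabi--Yau fourfold \cite{cgm}.

\begin{cor}\label{cor:hodge}
Let $(X,i)$ have type $(\varepsilon;s,a,\delta)$, and put $F:=X^i$ and $m:=k+\varepsilon$. For the type $(1;10,10,0)$ put $g=m=0$ instead. Then
\[h^{0,0}(F)=1+\binom{m+1}{2},\qquad h^{1,0}(F)=mg,\qquad h^{2,0}(F)=\binom g2,\]
and
\[h^{1,1}(\widehat X)=12-g+\frac{m(m+3)}2,\quad h^{2,1}(\widehat X)=mg,\quad h^{3,1}(\widehat X)=10-m+\frac{g(g+1)}2.\]
\end{cor}
\begin{proof}
The first three formulas are obtained by adding up the invariants of the components in Theorem \ref{thm:main}. The invariant lattice has rank $r=11-g+m$. As in \cite{cgm}, the blow-up formula gives
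\[H^{p,p'}(\widehat X)=H^{p,p'}(X)^i\oplus H^{p-1,p'-1}(F).\]
We have $H^{2,1}(X)=0$ and $H^{3,1}(X)=\omega\cdot H^{1,1}(X)$. So the invariant parts of $H^{1,1}(X)$, $H^{2,1}(X)$ and $H^{3,1}(X)$ have dimensions $r$, $0$ and $21-r$, and the remaining formulas follow.
\end{proof}

The last Hodge number of $\widehat X$ is given by the relation
\[h^{2,2}=2(22+2h^{1,1}+2h^{3,1}-h^{2,1}),\]
which holds for every Calabi--Yau fourfold.


\begin{thebibliography}{FMOS22}

\bibitem[BM14]{bayermacri} A. Bayer, E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).

\bibitem[Bea83]{beauvillerem} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, in: Classification of algebraic and analytic manifolds, Progr. Math. 39, Birkh\"auser, 1983.

\bibitem[Bea11]{beauville} A. Beauville, \emph{Antisymplectic involutions of holomorphic symplectic manifolds}, J. Topol. 4 (2011).

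\bibitem[BD85]{beauvilledonagi} A. Beauville, R. Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris S\'er. I Math. 301 (1985).

\bibitem[BCS16]{bcs} S. Boissi\`ere, C. Camere, A. Sarti, \emph{Classification of automorphisms on a deformation family of hyper-K\"ahler four-folds by $p$-elementary lattices}, Kyoto J. Math. 56 (2016).

\bibitem[Cam12]{camere} C. Camere, \emph{Symplectic involutions of holomorphic symplectic four-folds}, Bull. Lond. Math. Soc. 44 (2012).

\bibitem[CGM19]{cgm} C. Camere, A. Garbagnati, G. Mongardi, \emph{Calabi--Yau quotients of hyperk\"ahler four-folds}, Canad. J. Math. 71 (2019).

\bibitem[CKKM19]{ckkm} C. Camere, G. Kapustka, M. Kapustka, G. Mongardi, \emph{Verra four-folds, twisted sheaves, and their involutions}, Int. Math. Res. Not. (2019).

\bibitem[CG72]{clemensgriffiths} C. H. Clemens, P. A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).

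\bibitem[Fer12]{ferretti} A. Ferretti, \emph{Special subvarieties of EPW sextics}, Math. Z. 272 (2012).

\bibitem[FMOS22]{fmos} L. Flapan, E. Macr\`i, K. G. O'Grady, G. Sacc\`a, \emph{The geometry of antisymplectic involutions, I}, Math. Z. 300 (2022).

\bibitem[HM07]{haconmckernan} C. D. Hacon, J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007).

\bibitem[HT13]{ht} B. Hassett, Y. Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013).

\bibitem[Iit70]{iitaka} S. Iitaka, \emph{Deformations of compact complex surfaces II}, J. Math. Soc. Japan 22 (1970).

\bibitem[Jou16]{joumaah} M. Joumaah, \emph{Non-symplectic involutions of irreducible symplectic manifolds of $K3^{[n]}$-type}, Math. Z. 283 (2016). Statement numbers refer to the arXiv version.

\bibitem[Kal06]{kaledin} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).

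\bibitem[KR24]{kr} V. Kharlamov, R. R\u{a}sdeaconu, \emph{On the Smith--Thom deficiency of Hilbert squares}, J. Topol. 17 (2024).

\bibitem[Kra09a]{krasnov1} V. A. Krasnov, \emph{Equivariant topological classification of the Fano varieties of real four-dimensional cubics}, Math. Notes 85 (2009).

\bibitem[Kra09b]{krasnov2} V. A. Krasnov, \emph{On the Fano variety of a class of real four-dimensional cubics}, Math. Notes 85 (2009).

\bibitem[MZ20]{marianzhao} A. Marian, X. Zhao, \emph{On the group of zero-cycles of holomorphic symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem[Mar02]{markmandiagonal} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002).

\bibitem[Mar11]{markmansurvey} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. 8, 2011.

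\bibitem[Mon12]{mongardi} G. Mongardi, \emph{Symplectic involutions on deformations of $K3^{[2]}$}, Cent. Eur. J. Math. 10 (2012).

\bibitem[Mon15]{mongardicone} G. Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. 19 (2015).

\bibitem[MW15]{mongardiwandel} G. Mongardi, M. Wandel, \emph{Induced automorphisms on irreducible symplectic manifolds}, J. Lond. Math. Soc. 92 (2015).

\bibitem[Nam01]{namikawa} Y. Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. 319 (2001).

\bibitem[Nik80]{nikulin1} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem[Nik83]{nikulin2} V. V. Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections. Algebrogeometric applications}, J. Soviet Math. 22 (1983).

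\bibitem[OW13]{ohashiwandel} H. Ohashi, M. Wandel, \emph{Non-natural non-symplectic involutions on symplectic manifolds of $K3^{[2]}$-type}, preprint, 2013.

\bibitem[Ste76]{steenbrink} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976).

\bibitem[Ver13]{verbitsky} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013).

\bibitem[WW03]{ww} J. Wierzba, J. A. Wi\'sniewski, \emph{Small contractions of symplectic 4-folds}, Duke Math. J. 120 (2003).

\bibitem[Yos01]{yoshioka} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).

\end{thebibliography}

\end{document}
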